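\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Equations and moduli of all Schoen surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the quadrics which cut the canonical images of Schoen surfaces on the Igusa quartic, and we find exactly when the intersection has $40$ nodes. Every Schoen surface is obtained in this way, and the moduli space is the rational affine variety $\CC^4/(\ZZ/9)$. We also classify all $40$-nodal complete intersections of a quadric and a quartic in $\PP^4$: there are exactly two families.
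\end{abstract}

\section{Introduction}

By smoothing a reducible surface built from a curve of genus $2$, Schoen \cite{Sc} found a $4$-dimensional family of surfaces with $K^2=16$, $p_g=5$ and $q=4$, which are Lagrangian in their Albanese varieties. Ciliberto, Mendes Lopes and Roulleau \cite{CMR} showed that the general one is a double cover of a complete intersection of a quadric and a quartic in $\PP^4$, branched over $40$ nodes. This is the largest number of nodes allowed by Miyaoka's inequality \cite{Mi}.

Rito, Roulleau and Sarti \cite{RRS} discovered that the quartic can be taken to be the Igusa quartic. With Magma they computed a quadric depending on four parameters which, for generic parameters, cuts on it the canonical image of a Schoen surface. Their theorem does not say which parameters are admissible, whether all Schoen surfaces are reached, or when two parameters give the same surface. Nor does it say whether there are other $40$-nodal complete intersections of this type. We answer these four questions, without using a computer.

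In the space $\PP^4=\{u_1+\dots+u_6=0\}$ the Igusa quartic is
$$I_4:\quad 4\sum u_i^4-\Big(\sum u_i^2\Big)^2=0.$$
For $y\in\CC^6$ with $\sum y_i=0$ and elementary symmetric functions $\sigma_k$, put
\begin{equation}\label{Qy}
Q_y:=\sigma_3\sum_{i<j}\frac{\sigma_6}{y_iy_j}\,(u_i-u_j)^2+\sigma_5\Big(\sum y_iu_i\Big)^2 .
\end{equation}
Our main result, Theorem \ref{main}, states that $I_4\cap Q_y$ is a $40$-nodal surface if and only if
\begin{equation}\label{cond}
\sigma_3\,\sigma_5\prod_{i<j}(y_i+y_j)\neq0,
\end{equation}
and that the double covers of these surfaces are \emph{all} the Schoen surfaces. Their isomorphisms are governed by the Weyl group $W(E_6)$, and their moduli space is $\CC^4/(\ZZ/9)$. For $y=(1,1,1,1,1,-5)$ the quadric is $5(u_1^2+\dots+u_5^2)=7u_6^2$, which gives the example with $240$ automorphisms of \cite{RRS}. We show that the maximal number of automorphisms is $1152$.

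One might expect every $40$-nodal complete intersection of type $(2,4)$ to come from a Schoen surface. This is false: B.~Segre's trick of squaring the coordinates (see \cite{CC}) gives a second $4$-dimensional family. It consists of quotients of products of curves, close to the $48$-nodal ones of Beauville \cite[\S2]{Be3}. Theorem \ref{class} states that there is no third family.

The idea of the classification is the following. Nodes produce symmetric differentials (cf.\ \cite{BTV}), and $40$ nodes produce so many that the cotangent sheaf either splits or is a twist of the spinor bundle of the quadric. In the second case the surface has $135$ even sets of $16$ nodes. Beauville \cite[\S3]{Be3} used such a set to pass from a Schoen surface to an intersection of four quadrics in $\PP^6$. We show that these quadrics can be taken of rank $3$, and we determine them by a duality argument.

Section 2 collects known facts. In Section 3 we construct the surfaces and find their singularities. Section 4 contains the classification. In Section 5 we determine the moduli space and complete the proof of Theorem \ref{main}.

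\bigskip
\noindent{\bf Notation}

The ground field is $\CC$. A surface is \emph{$n$-nodal} if it has $n$ nodes and no other singularities. Linear equivalence is written $\equiv$, and $H$ is the hyperplane class. Weil divisor classes are identified with reflexive sheaves of rank one. When the indices $j,k,l$ occur together, they form a cyclic permutation of $1,2,3$. We put
$$\Delta(A,B,C):=A^2+B^2+C^2-2AB-2BC-2CA.$$

\section{Schoen surfaces}

\begin{theorem}[\cite{Sc}]\label{thmSc}
Let $C$ be a general curve of genus $2$. Glue the diagonal of $C\times C$ to a theta divisor of the Jacobian of $C$. The resulting surface is smoothable. A general smoothing is a minimal surface of general type with $K^2=16$, $p_g=5$, $q=4$, whose deformation space is smooth of dimension $4$.
\end{theorem}

\begin{proposition}[\cite{CMR}]\label{propCMR}
The canonical map of a general smoothing is a double cover of a $40$-nodal complete intersection of type $(2,4)$, branched over the nodes.
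\end{proposition}

We call \emph{Schoen surface} any smooth surface deformation equivalent to these. Schoen surfaces thus form a connected component $\M$ of the moduli space of surfaces of general type.

Let $X\subset\PP^4$ be any $40$-nodal complete intersection of type $(2,4)$. Then $K_X\equiv H$, and the minimal resolution $\hat X$ is simply connected, with $K^2=8$, $\chi(\OO)=6$ and $b_2=62$. If $D$ is a Weil divisor with $2D\equiv0$ (resp.\ $2D\equiv H$), the set $w$ of nodes where $D$ is not Cartier is called \emph{even}, or $2$-divisible (resp.\ \emph{half-even}). It determines the class of $D$, which we denote by $\epsilon_w$ (resp.\ $\theta_w$). Under symmetric difference, the even sets form a binary code $\mathcal C$, and together with the half-even sets they form a code $\overline{\mathcal C}$. The following facts are standard; the argument for (d) is that of \cite{Be1}.

\begin{lemma}\label{codes}
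\begin{itemize}
\item[(a)] If $w\ne\emptyset$ is even, then $\chi(\epsilon_w(1))=6-|w|/4$ and $|w|\geq16$. If $|w|=16$, then $h^0(\epsilon_w(1))=2$ and $h^1(\epsilon_w)=0$.
\item[(b)] If $w$ is half-even, then $\chi(\theta_w)=5-|w|/4$ and $|w|\equiv4 \pmod 8$.
\item[(c)] Three even sets have an even number of common nodes.
\item[(d)] $\dim\overline{\mathcal C}\geq10$.
\end{itemize}
\end{lemma}

\begin{proof}
The Euler characteristics come from Riemann--Roch on $\hat X$.

(a) If $\epsilon_w(1)$ has a section, the double cover branched over $w$ has birational canonical map, $K^2=16$ and $p_g=5+h^0(\epsilon_w(1))$. Castelnuovo's inequality $K^2\geq3p_g-7$ gives $h^0(\epsilon_w(1))\le2$. We conclude by Serre duality, which gives $h^2(\epsilon_w(1))=0$ and $h^1(\epsilon_w(1))=h^1(\epsilon_w)$.

(b) Serre duality gives $h^0(\theta_w)=h^2(\theta_w)$ and a symplectic form on $H^1(\theta_w)$. So $\chi(\theta_w)$ is even.

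(c) Remove from $X$ a small cone around each node. An even set $w$ gives a class in $H^1(\,\cdot\,,\ZZ/2)$ which is nonzero exactly on the boundary components $\mathbb{RP}^3$ belonging to $w$. A product of three such classes vanishes on the fundamental class of the boundary, while the cube of the generator is nonzero on $\mathbb{RP}^3$.

(d) The $40$ exceptional curves and $H$ span an isotropic subspace of $H^2(\hat X,\ZZ/2)$. It has dimension at most $31$, and $\overline{\mathcal C}$ is the space of relations among these $41$ classes.
\end{proof}

\section{The construction}

On the $6$-dimensional space of pairs $x=(y,z)$ with $\sum y_i=0$, the $27$ linear forms
$$y_i+y_j\ \ (i<j),\qquad -y_i\pm z$$
are the weights of a minuscule representation of $E_6$. The linear maps permuting them form the Weyl group $W$, of order $51840$. The sum of their fifth powers is $-60J$, where
$$J:=\sigma_5+z^2\sigma_3 .$$
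So $\{J=0\}\subset\PP^5$ is the invariant quintic of \cite[Chapter 6]{Hu}. It is irreducible. Let $\U$ be its open subset where no weight vanishes.

\begin{theorem}\label{main}
\begin{itemize}
\item[1)] The intersection $X_y:=I_4\cap Q_y$ is a $40$-nodal surface if and only if \eqref{cond} holds. Its nodes are then $2$-divisible, and the double cover $S_y$ branched over them is a Schoen surface.
\item[2)] Every Schoen surface is isomorphic to some $S_y$.
\item[3)] Two surfaces $S_y$ are isomorphic if and only if the points $\big(y:\sqrt{-\sigma_5/\sigma_3}\big)$ of $\U$ lie in the same $W$-orbit. One has
$$\M\cong\U/W\cong\CC^4/(\ZZ/9),$$
where $\ZZ/9$ acts with weights $2,6,8,12$. In particular $\M$ is irreducible, affine and rational.
\end{itemize}
\end{theorem}

In this section we attach a $40$-nodal surface $X(x)$ to each $x\in\U$, and we identify it with $X_y$ when $z\neq0$.

\subsection{The invariant quintic}

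Evaluating $\prod(t-y_j)$ at $\pm y_i$ gives $\sigma_5+y_i^2\sigma_3=\prod_{j\ne i}(y_i+y_j)$. Hence $y$ satisfies \eqref{cond} if and only if $(y:z)\in\U$ for some $z\neq0$.

We use new coordinates $a_1,a_2,a_3,z_1,\dots,z_4$, with $a_1+a_2+a_3=0$, defined by
$$y_{2j-1}=a_j+z_j,\qquad y_{2j}=a_j-z_j,\qquad z=z_4 .$$
Let $(m_{ij})$ be the symmetric $4\times4$ matrix with zero diagonal and $m_{j4}=m_{kl}=a_j$. The weights become $2a_j$ and $-m_{ij}\pm z_i\pm z_j$. So $W$ contains the sign changes of the $z_i$, and the group $\mathfrak S_4$ permuting the indices of $z_i$ and $m_{ij}$. Put
$$\delta:=a_1a_2a_3,\qquad \mu_i:=\delta+\sum_jm_{ij}z_j^2 .$$
Expanding, one finds $\sigma_3=2\mu_4$,
$$J/2=\sum_{i<j}m_{ij}z_i^2z_j^2+\delta\Big(\sum z_i^2+a_1a_2+a_2a_3+a_3a_1\Big),$$
and the following identities, together with their images under $\mathfrak S_4$:
\begin{align}
\mu_1+\mu_2+\mu_3+\mu_4&=4\delta,\label{id1}\\
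\mu_1\mu_4&=a_2a_3\prod(a_1\pm z_2\pm z_3)+a_1J/2,\label{id2}\\
\Delta(a_1\mu_1,a_2\mu_2,a_3\mu_3)&=16\,\delta^2z_4^2-2\delta J.\label{id3}
\end{align}

\begin{lemma}\label{param}
A point of the quintic lies in $\U$ if and only if $\delta\mu_1\mu_2\mu_3\mu_4\neq0$. Any nonzero numbers $a_j,\mu_i$ satisfying $\sum a_j=0$ and \eqref{id1} come from a point of $\U$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{id2}. The matrix $(m_{ij})$ has eigenvalues $0,2a_1,2a_2,2a_3$, and its kernel is spanned by $(1,1,1,1)$. So we can solve for the $z_i^2$, up to adding a common constant $\zeta$. This changes $J$ by $8\delta\zeta$, so we can arrange $J=0$.
\end{proof}

\subsection{Four quadrics and their dual}\label{dual}

Write $\CC^8=\bigoplus_{i=1}^4\CC^2$, with coordinates $\tau_i=(t_i,t_i')$ and quadratic form $|\tau_i|^2=t_it_i'$ on the $i$-th summand. For $p\in\CC^8$ let $q_i(p)$ be the value of this form on the $i$-th component of $p$. Let $R\subset\CC^8$ be a $3$-dimensional subspace such that
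\begin{equation}\label{star}
\text{no three of the $q_i$ have a common zero in }\PP(R).\tag{$*$}
\end{equation}
Equivalently, the two forms of any pair $t_i,t_i'$, together with one form from each of the other pairs, are independent on $R^\perp$.

Let $\Sigma\subset\CC^4$ be a plane which is isotropic for $\sum s_i^2$ and has nonzero Pl\"ucker coordinates. As $\Sigma=\Sigma^\perp$, the squares of these coordinates form a matrix $(m_{ij})$ as above, for some $(a_1:a_2:a_3)$ with $\sum a_j=0$ and $\delta\neq0$. Every such triple occurs. By the Pl\"ucker relation, a plane is determined by $(m_{ij})$ up to sign changes of the $s_i$. Define
\begin{align*}
Y&:=\{(\tau,s)\in\PP(R^\perp\oplus\Sigma)\ :\ t_it_i'=s_i^2,\ i=1,\dots,4\}\subset\PP^6,\\
Y^\vee&:=\{(p,c)\in\PP(R\oplus\Sigma)\ :\ q_i(p)=c_i^2,\ i=1,\dots,4\}\subset\PP^4.
\end{align*}
The quotient of $Y$ by $s\mapsto-s$ is defined in $\PP(R^\perp)=\PP^4$ by
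\begin{equation}\label{normal}
\sum_{i=1}^4t_it_i'=0,\qquad \Delta(a_1t_1t_1',\,a_2t_2t_2',\,a_3t_3t_3')=0 .
\end{equation}
By \eqref{star} the involution has $16$ fixed points, and at each of them exactly one form of each pair $t_i,t_i'$ vanishes. So $Y$ is smooth there, and these points give $16$ nodes of the quotient.

The spaces $R^\perp\oplus\Sigma$ and $R\oplus\Sigma$ are orthogonal complements in $\bigoplus_{i=1}^4\CC^3$, where the $i$-th summand carries the form $\xi_i^2=t_it_i'-s_i^2$. A point of $Y$ or $Y^\vee$ is a \emph{vertex of index $i$} if its $i$-th component is zero. By \eqref{star}, $s\neq0$ at a vertex of $Y$, and $c\neq0$ on $Y^\vee$. Hence a vertex has only one zero component. For $e\in Y^\vee$ consider the linear space
$$\Lambda_e:=\{\xi\in\PP^6\ :\ \xi_i\wedge e_i=0\text{ for all }i\}.$$

\begin{lemma}\label{duality}
\begin{itemize}
\item[(a)] The vertices of $Y$ are singular points. A vertex which is a node lies in no $\Lambda_e$.
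\item[(b)] Any other point $\xi\in Y$ is singular if and only if it lies in some $\Lambda_e$. This $e$ is unique if and only if the Jacobian matrix has corank $1$ at $\xi$.
\item[(c)] If $e$ is not a vertex, then $\Lambda_e\subset Y$, and $\Lambda_e=\emptyset$ exactly when $e$ is a reduced isolated point of $Y^\vee$.
\item[(d)] If $e$ is a vertex, then it is not a reduced isolated point, $\dim\Lambda_e\geq1$, and $\Lambda_e\cap Y$ is cut on $\Lambda_e$ by one quadric.
\end{itemize}
\end{lemma}

\begin{proof}
At a vertex of index $4$ we have $d(\xi_4^2)=0$. The point is a node exactly when $d(\xi_1^2),d(\xi_2^2),d(\xi_3^2)$ and the three components of $d\xi_4$ are independent. An $e$ with $\xi\in\Lambda_e$ would be a relation among them. This proves (a).

A relation $\sum\lambda_i\,d(\xi_i^2)=0$ means that $e=(\lambda_i\xi_i)$ lies in $R\oplus\Sigma$. This gives (b), and the same remark for $Y^\vee$ gives (c).

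If $e_4=0$, then $R^\perp\oplus\Sigma$ and $\CC e_1\oplus\CC e_2\oplus\CC e_3\oplus\CC^3$ have dimensions $7$ and $6$, and both lie in $e^\perp\cong\CC^{11}$. Their intersection is the cone over $\Lambda_e$, and the first three quadrics vanish on it. As $d(e_4^2)=0$, this gives (d).
\end{proof}

\subsection{The $40$-nodal surfaces}

Let $x\in\U$. In the $i$-th summand of $\CC^8$ choose a triangle, that is, vectors $p_{1i},\dots,p_{4i}$ with
\begin{equation}\label{triangle}
p_{ii}=0,\qquad\sum_jp_{ji}=0,\qquad |p_{ji}|^2=m_{ij}\mu_j .
\end{equation}
By Heron's formula and \eqref{id3}, the determinant of two sides is $\pm4\delta z_i$. We require it to be $4\delta z_i$ for the first two. The triangle is then unique up to the rotations $(t_i,t_i')\mapsto(\kappa t_i,t_i'/\kappa)$, and it can be chosen to depend regularly on the coordinates of $x$.

Let $R$ be the span of the vectors $p_j:=(p_{j1},\dots,p_{j4})$. For $p=\sum\eta_jp_j$ we have
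\begin{equation}\label{qi}
q_i(p)=\sum_{j\neq i}m_{ij}\mu_j\prod_{n\neq i,j}(\eta_j-\eta_n),\qquad
\sum_iq_i(p)=4\delta\sum_{i<j}m_{ij}\eta_i\eta_j .
\end{equation}
The last form has rank $3$, so $\dim R=3$. We define $X(x)\subset\PP(R^\perp)$ by the equations \eqref{normal}. Its isomorphism class is invariant under $\mathfrak S_4$ and under the sign changes of the $z_i$.

\begin{proposition}\label{forty}
For every $x\in\U$ the surface $X(x)$ is $40$-nodal.
\end{proposition}

\begin{proof}
We check \eqref{star}, and then show that $Y$ is $48$-nodal.

\emph{Step 1: condition \eqref{star} holds.} Suppose that $q_1,q_2,q_3$ vanish at $\eta_1p_1+\eta_2p_2+\eta_3p_3\neq0$. Here
$$q_j=(\eta_k-\eta_l)(a_l\mu_k\eta_k-a_k\mu_l\eta_l)+a_j\mu_4\eta_k\eta_l,$$
so if one $\eta_j$ were zero, all would be. With $\zeta_j=1/\eta_j$ and $\nu_j=\mu_j\eta_j/a_j$, the equations become
$$(\zeta_k-\zeta_l)(\nu_k-\nu_l)=a_j^2\mu_4/\delta .$$
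Two triples $\alpha,\beta$ with sum zero satisfy $\Delta(\alpha_1\beta_1,\alpha_2\beta_2,\alpha_3\beta_3)=(\alpha_1\beta_2-\alpha_2\beta_1)^2$. Since $\Delta(a_1^2,a_2^2,a_3^2)=0$, we get $\zeta_k-\zeta_l=\kappa a_j$ and $\nu_k-\nu_l=\kappa'a_j$, with $\kappa\kappa'=\mu_4/\delta$. Then
$$\mu_1+\mu_2+\mu_3=\sum a_j\zeta_j\nu_j=-\kappa\kappa'\delta=-\mu_4,$$
which contradicts \eqref{id1}.

\emph{Step 2: $Y^\vee$ consists of eight vertices, each of length $2$.} Let $(p,c)\in Y^\vee$. Then $\sum q_i(p)=0$, which by \eqref{qi} means that $(\eta_j-\eta_4)(\eta_k-\eta_l)=\kappa a_j$ for some $\kappa$.

Suppose $\kappa\neq0$. Then the $\eta_i$ are distinct, and $m_{ij}$ is proportional to $(\eta_i-\eta_j)^2/\Pi_i\Pi_j$, where $\Pi_i=\prod_{j\neq i}(\eta_i-\eta_j)$. So, up to signs, $\Sigma$ is the plane of the vectors $c_i=(\alpha+\beta\eta_i)/\sqrt{\Pi_i}$. By \eqref{qi}, $q_i(p)$ is a nonzero constant times $\sum_j\mu_j(\eta_j-\eta_i)/\Pi_i$. Thus a polynomial of degree exactly $1$ agrees with $(\alpha+\beta\eta)^2$ at four points, which is absurd.

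Hence $\kappa=0$, three of the $\eta_i$ are equal, and $p$ is proportional to some $p_j$. By \eqref{triangle}, each $p_j$ gives two vertices $(p_j,\pm c)$ of index $j$. Each has length at least $2$, and the total length is $16$.

\emph{Step 3: $Y$ has $32$ vertices, and they are nodes.} The scheme $Y\cap\{\xi_4=0\}$ is cut by three quadrics in a $\PP^3$ and misses the plane $s=0$. So it is finite, of length $8$, and we must show that it is reduced.

Normalize $s_j^2=a_j$ for $j\le3$, so that $t_j'=a_j/t_j$. The scheme is then defined in the torus with coordinates $t_1,t_2,t_3$ by the three equations $p_l\cdot\tau=0$. Since $a_j|p_{lj}|^2=a_k|p_{lk}|^2$, each of them has the form
$$\alpha t_j+\frac{\kappa}{\alpha t_j}+\beta t_k+\frac{\kappa}{\beta t_k}
=(\alpha t_j+\beta t_k)\Big(1+\frac{\kappa}{\alpha\beta\, t_jt_k}\Big)=0 .$$
At a solution, choose a vanishing factor in each equation. The three corresponding characters $t_jt_k^{\pm1}$ are independent, since otherwise there would be a curve of solutions. Changing one sign makes them dependent. So exactly one factor of each equation vanishes, and the intersection is transversal.

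\emph{Step 4: each $e\in Y^\vee$ gives two more nodes.} Say $e_4=0$. As $e$ has length $2$, the first three equations of $Y^\vee$ define a curve which is smooth at $e$, and its tangent vector $\dot e$ satisfies $\dot e_4^2\neq0$. Smoothness means that $\xi\mapsto\xi_4$ is injective on the cone over $\Lambda_e$. The image is orthogonal to $\dot e_4$, so by Lemma \ref{duality}(d) it is the nondegenerate plane $\dot e_4^\perp$. Therefore $\Lambda_e\cap Y$ consists of two reduced points. By Step 3 they are not vertices.

Let $\xi$ be one of them. The Jacobian matrix has corank $1$ at $\xi$, because $Y^\vee$ is finite. A first order motion of $\xi$ in the singular scheme of $Y$ therefore induces a first order motion of $e=(\lambda_i\xi_i)$ in $Y^\vee$. Its fourth component $\dot\lambda_4\xi_4$ is isotropic, so $e$ does not move. Then $\xi$ moves inside $\Lambda_e\cap Y$, which is reduced. So the singular scheme is reduced at $\xi$, that is, $\xi$ is a node.

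By Lemma \ref{duality}(b), these $16$ nodes are distinct and $Y$ has no further singular points. Thus $X(x)$ has $48/2+16=40$ nodes.
\end{proof}

\subsection{The Igusa quartic}

\begin{proposition}\label{igusa}
If $x=(y:z)\in\U$ and $z\neq0$, then $X(x)\cong X_y$. If \eqref{cond} fails, then $X_y$ is not a nodal surface.
\end{proposition}

\begin{proof}
Put $b_j=u_{2j-1}+u_{2j}$, $d_j=u_{2j-1}-u_{2j}$ and $f_j=b_k-b_l$. Four times the equation of $I_4$ is
\begin{equation}\label{Ieq}
\Delta(f_1^2-d_1^2,\,f_2^2-d_2^2,\,f_3^2-d_3^2).
\end{equation}
Put also $A_j=a_j^2-z_j^2$, $\ell=\sum a_jb_j$ and
$$g_j=f_j-\frac{z_kd_k}{a_k}+\frac{z_ld_l}{a_l},\qquad h_j=g_j-\frac{A_k-A_l}{2\delta}\,\ell .$$
We have $\sum f_j^2/a_j=-\ell^2/\delta$ and, when no $y_i$ vanishes,
\begin{gather*}
\frac{Q_y}{\sigma_3\sigma_5}=\sum\frac{u_i^2}{y_i}-\frac{(\sum u_i/y_i)^2}{\sum1/y_i}+\frac{(\sum y_iu_i)^2}{\sigma_3},\\
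\frac{2u_{2j-1}^2}{y_{2j-1}}+\frac{2u_{2j}^2}{y_{2j}}=\frac{d_j^2}{a_j}+\frac{a_j}{A_j}\Big(b_j-\frac{z_jd_j}{a_j}\Big)^2 .
\end{gather*}
These give the following identity, valid by continuity also when some $y_i=0$:
$$\frac{2Q_y}{\sigma_3\sigma_5}+\sum\frac{f_j^2-d_j^2}{a_j}
=\frac2{\sigma_5}\sum a_ka_lA_jg_j^2+\frac{(2\ell-a_3g_2+a_2g_3)^2}{\mu_4}-\frac{\ell^2}{\delta}.$$
Consider the right hand side as a form in $\ell$ and the $g_j$, with $\sum g_j=0$. Since $\sum a_jA_j=4\delta-\mu_4$, its kernel contains the vector $g_j=A_k-A_l$, $\ell=2\delta$. For $\ell=0$ it equals $\frac2{\sigma_5}\sum a_j\mu_jg_kg_l$, as one checks on $g=(0,1,-1)$ and its cyclic shifts, using $\sigma_5=-2z^2\mu_4$. Therefore
\begin{equation}\label{Qeq}
-\frac{2Q_y}{\sigma_3\sigma_5}=\sum\frac{f_j^2-d_j^2}{a_j}+\frac{1}{z^2\mu_4}\sum a_j\mu_jh_kh_l .
\end{equation}

Take the four terms on the right as the forms $|\tau_i|^2$, on the planes with coordinates $(f_j,d_j)$ and on the plane $\{h_1+h_2+h_3=0\}$. Our $\PP^4$ is cut out in their sum by the linear forms
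$$p_j=h_j-\frac{(a_j^2+z_k^2-z_l^2)f_k-2a_jz_kd_k}{2a_ja_k}-\frac{(a_j^2+z_l^2-z_k^2)f_l+2a_jz_ld_l}{2a_ja_l},$$
$$p_4=-(p_1+p_2+p_3)=-\frac{\mu_4}{2\delta}(f_1+f_2+f_3).$$
Identify linear forms with vectors. The $i$-th component of $p_j$ then has square $m_{ij}\mu_j\cdot\mu_4/4\delta^2$; this follows from \eqref{id2} for $i\le3$, and from \eqref{id3} for $i=4$. So, up to a common factor, the $p_j$ satisfy \eqref{triangle}. Now \eqref{Ieq} and \eqref{Qeq} are the equations \eqref{normal}, and $X_y\cong X(x)$.

If $\sigma_3\sigma_5=0$, then $Q_y$ has rank at most $1$. If $y_1+y_2=0$, then $Q_y$ vanishes at $(2,2,-1,-1,-1,-1)$. By \eqref{Ieq} the tangent cone of $I_4$ at this point is $d_1^2=0$, so it is a singular point of $X_y$ which is not a node.
\end{proof}

\section{Complete intersections with $40$ nodes}

Let $\alpha=(\alpha_0,\dots,\alpha_4)$ and $\beta=(\beta_0,\dots,\beta_4)$ be two ordered quintuples of distinct points of $\CC\subset\PP^1$ which are not projectively equivalent. Then no curve of type $(1,1)$ contains all the points $(\alpha_i,\beta_i)$. Equivalently, the five forms $(s-\alpha_i)(t-\beta_i)$ embed $\PP^1\times\PP^1$ as a quadric in a hyperplane of $\PP^4$. The preimage of this quadric under the squaring map,
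$$X_{\alpha,\beta}:\qquad u_i^2=(s-\alpha_i)(t-\beta_i),\quad i=0,\dots,4,$$
is a complete intersection of type $(2,4)$. It has eight nodes over each point $(\alpha_i,\beta_i)$ and is smooth elsewhere. It is the quotient by $(\ZZ/2)^4$ of a product of two Humbert curves of genus $5$.

Let $2F_i$ be the fibre $s=\alpha_i$. The divisor $F_0+F_1-F_2-F_3$ defines an even set of $32$ nodes. By Lemma \ref{codes}(a), the set of all $40$ nodes of $X_{\alpha,\beta}$ is therefore not even.

\begin{theorem}\label{class}
Let $X\subset\PP^4$ be a $40$-nodal complete intersection of a quadric $Q$ and a quartic. If the $40$ nodes are $2$-divisible, then $X\cong X_y$ for some $y$ satisfying \eqref{cond}. Otherwise $X\cong X_{\alpha,\beta}$ for some $\alpha,\beta$.
\end{theorem}

We prove this here with $X(x)$, $x\in\U$, in place of $X_y$. In Section \ref{parameter} we shall see that the two families coincide.

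Let $\Omega$ be the sheaf of reflexive $1$-forms on $X$, and $\A$ the sheaf of its traceless endomorphisms. In a chart $\CC^2/\pm1$ the group acts trivially on the fibre of $\A$. So $\A$ is a vector bundle of rank $3$, with a nondegenerate trace form $\langle\,,\rangle$. The bundle $\A(1)$ is the reflexive symmetric square of $\Omega$, and its isotropic vectors are the squares of $1$-forms.

The orbifold Euler number of $X$ is $64-40\cdot\frac32=4$. Hence $c_2(\A)=4\cdot4-8=8$ and $\chi(\A)=3\cdot6-8=10$. By Serre duality,
\begin{equation}\label{RR}
h^0(\A)+h^0(\A(1))=10+h^1(\A).
\end{equation}

We shall use the classical argument of Castelnuovo, de Franchis and Bogomolov in the following form.

\begin{lemma}\label{closed}
Let $\eta$ be a rational $1$-form. If two nonzero sections $\omega,\omega'$ of $\A(1)$ are multiples of $\eta^2$ by rational functions, then $d(\omega'/\omega)\wedge\eta=0$.
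\end{lemma}

\begin{proof}
On a smooth projective surface dominating $X$, the sections $\omega,\omega'$ become squares of $1$-forms $\gamma$ and $g\gamma$. These are regular, as one sees on the orbifold charts. So they are closed, and $dg\wedge\gamma=0$.
\end{proof}

The cotangent sheaf of a variety with log canonical singularities and ample canonical class is polystable \cite[Theorem A]{Gu}. So $\Omega$ is either stable with respect to $H$, or a sum $L_1\oplus L_2$ with $L_1H=L_2H=4$.

\subsection{The split case}

\begin{proposition}\label{split}
If $\Omega=L_1\oplus L_2$, then $X\cong X_{\alpha,\beta}$ for some $\alpha,\beta$.
\end{proposition}

\begin{proof}
We have $L_1L_2=4$, hence $L_i^2=0$. As $L_1-L_2$ has degree $0$ and square $-8$, we get $h^0(\A)=1$. Since $\A(1)=\OO(1)\oplus\OO(2L_1)\oplus\OO(2L_2)$, formula \eqref{RR} gives $h^0(2L_1)+h^0(2L_2)\geq4$.

Say $h^0(2L_1)\geq2$. By Lemma \ref{closed}, the foliation defined by $L_1$ has a rational first integral. This foliation is regular on the orbifold charts, so it comes from a fibration $f_1:X\to\PP^1$ with irreducible fibres. Let $F$ be a general fibre and $d=HF=2g(F)-2$. Let $m_1F_1,\dots,m_nF_n$ be the multiple fibres; they contain all the nodes. Then $L_1\equiv-2F+\sum(m_i-1)F_i$. Hence $h^0(2L_1)=n-3$, so $n\geq5$, and
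$$\theta d=4,\qquad\text{where }\theta=-2+\sum(1-1/m_i).$$

After a base change of order $m_i$ the fibration becomes smooth near $F_i$, and the second foliation trivializes it. So a neighbourhood of $F_i$ is $(F\times\text{disc})/(\ZZ/m_i)$, and each node on $F_i$ accounts for $m_i/2$ fixed points of an involution of $F$. The curve $F$ is not hyperelliptic, because $K_F=H|_F$. So an involution of $F$ has at most $d$ fixed points, and
$$40\le\sum\frac{2d}{m_i}=\frac8\theta(n-2-\theta),\qquad\text{that is,}\qquad 6\theta\le n-2 .$$
Since $\theta\geq n/2-2$ and $n\geq5$, equality holds throughout. Thus $n=5$, $m_i=2$, $d=8$, and the $F_i$ are smooth elliptic quartics, numerically equivalent to $L_1$.

In particular $h^0(2L_1)=2$, so $h^0(2L_2)\geq2$. We obtain in the same way a fibration $f_2$ with five double fibres $2G_i$.

Each $F_i$ spans a hyperplane $u_i=0$. The residual curve is numerically equivalent to $L_2$, so it is one of the $G$'s, and it spans the same hyperplane. We call it $G_i$. With $s=f_1$ and $t=f_2$ we get $u_i^2=(s-\alpha_i)(t-\beta_i)$. The $u_i$ are linearly independent, since their squares are distinct modulo squares of $\CC(s,t)$. As $X$ lies on only one quadric, the five bilinear forms span a space of dimension $4$. So $X=X_{\alpha,\beta}$.
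\end{proof}

\subsection{The stable case}

Assume now that $\Omega$ is stable, so that $H^0(\A)=0$. Put $V=H^0(\OO_X(1))$. Let $l\in V$ be general and $C=\{l=0\}$. This is a smooth projectively normal curve in $\PP^3$ with $K_C=\OO_C(2)$, and it has no $5$-secant line.

\begin{lemma}\label{semistable}
The bundle $\Omega|_C$ is semistable, and hence so is $\A|_C$.
\end{lemma}

\begin{proof}
Suppose not. Let $M\subset\Omega|_C$ be the destabilizing line bundle and $\LL=M^2(-1)$. Then $\deg\LL\geq2$. Since $M$ does not come from a subsheaf of $\Omega$, the Grauert--M\"ulich argument \cite[proof of Theorem 3.1.2]{HL} shows that its derivative with respect to $l$ is a nonzero map $\Omega_{\PP^3}(1)|_C\to\LL^{-1}$. For general $p,p'\in C$, projection from the line $pp'$ gives an exact sequence
$$0\to\OO_C(p)\oplus\OO_C(p')\to T_{\PP^3}(-1)|_C\to\OO_C(H-p-p')\to0 .$$
So $\LL$ maps nontrivially to the last term. Thus $\LL^{-1}(1)$ has degree at most $6$ and at least $3$ sections.

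A general member of its moving part consists of $d\le6$ distinct points imposing at most $d-2$ conditions on quadrics. Any $d-1$ of them impose dependent conditions, hence contain four collinear points. This forces five of the points to be collinear, a contradiction.
\end{proof}

\begin{lemma}\label{socle}
We have $h^0(C,\A)\le1$.
\end{lemma}

\begin{proof}
By semistability, nonzero sections of $\A|_C$ vanish nowhere. If there are two independent ones, some section is not isotropic. Then $\A|_C=\OO\oplus\LL\oplus\LL^{-1}$ with $\deg\LL=0$, and the second section shows that $\A|_C$ is trivial.

We exclude this by the argument of the socle lemma of Huneke and Ulrich \cite{HU}. Put $M_n=H^1(X,\A(-n))$ and $N_n=\ker(l^n:M_n\to M_0)$, so that $N_0=0$ and $N_1=H^0(C,\A)$. We claim that $N_n\subset lM_{n+1}$ for all $n$.

Let $n\geq1$, $\psi\in N_n$ and $l'\in V$. As $l$ is general, we can differentiate the relation $l^n\psi=0$ in the direction $l'$. This gives $nl'\psi+l\dot\psi\in N_{n-1}$, so $l'\psi\in lM_n$ by induction. Hence the image of $\psi$ in $H^1(C,\OO(-n))^3$ is killed by all linear forms. By Serre duality and projective normality it is zero, which proves the claim.

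Thus $N_1=l^{n-1}N_n$ for all $n$. But $M_n=0$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{castelnuovo}
We have $h^0(C,\A(1))\le9+h^0(C,\A)$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\A(1)|_C$ be the subbundle generically generated by the sections. If the trace form is generically degenerate on $\mathcal F$, then $\mathcal F\subset\LL^\perp(1)$ for an isotropic line subbundle $\LL\subset\A|_C$. We have $\deg\LL\le0$ and $\LL^\perp/\LL=\OO_C$. So $h^0(\mathcal F)\le5+4$ by Clifford's theorem.

Otherwise, let $Z$ be a general plane section of $C$. It consists of $8$ points on a smooth conic. Let $r_n$ be the dimension of the space of values, at a point of $Z$, of the sections vanishing at $n$ other points of $Z$. By uniform position, $r_n$ does not depend on the chosen points.

Suppose that $\omega$ vanishes at $n$ points of $Z$ and $\omega'$ at $5-n$ others. Then the quadric $\langle\omega,\omega'\rangle$ contains the conic, so the values of $\omega$ and $\omega'$ at a sixth point are orthogonal. Therefore $r_n+r_{5-n}\le r_0\le3$. In particular $r_5=0$, and the restriction to $Z$ has rank $r_0+\dots+r_5\le9$. Its kernel is $H^0(C,\A)$.
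\end{proof}

A smooth quadric threefold is the Grassmannian of Lagrangian planes in $\CC^4$. Its spinor bundle $\mathcal S$ is the quotient in the universal sequence $0\to\mathcal S^*\to\OO^4\to\mathcal S\to0$. It has determinant $\OO(1)$ and no intermediate cohomology, and $\PP(\mathcal S_p)$ is the conic of lines through $p$ (see \cite{Ot}).

\begin{proposition}\label{spinor}
If $\Omega$ is stable, then $Q$ is smooth and the set of all $40$ nodes is even. The double cover $\pi:S\to X$ branched over it satisfies $\Omega_S=\pi^*\mathcal S$.
\end{proposition}

\begin{proof}
By \eqref{RR} and the two preceding lemmas,
$$10+h^1(\A)=h^0(\A(1))\le h^0(C,\A(1))\le9+h^0(C,\A)\le10 .$$
So $h^1(\A)=0$ and $h^0(C,\A)=1$.

Let $\mathcal N=\Omega_{\PP^4}(1)|_X$; its fibre at $p$ is the space of linear forms vanishing at $p$. The Euler sequence gives $\mathrm{Hom}(\mathcal N,\A)\cong H^1(\A(-1))\cong H^0(C,\A)$. So there is a map $\psi:\mathcal N\to\A$ such that $\psi(l)$ is a nonzero section of $\A|_C$. The Euler sequence also gives $H^0(S^2\mathcal N^*)=S^2V^*$. Hence the pullback of the trace form by $\psi$ is the restriction of a constant quadratic form $\beta$ on $V$.

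The trace form is generically nondegenerate on the image of $\psi$. Indeed, otherwise the image lies in $\LL^\perp$ for a saturated isotropic subsheaf $\LL\subset\A$ of rank one, which has negative degree by stability. Then $\psi(l)$ is not a section of $\LL$, so it is not isotropic. This gives $\A|_C=\OO\oplus\LL\oplus\LL^{-1}$, against Lemma \ref{semistable}.

Suppose that $\beta$ has a kernel $K\neq0$. For general $p$ we have $\mathcal N_p+K=V$, so $\beta$ and $\psi$ have the same rank $r\in\{1,2,3\}$, and $\ker\psi_p=K\cap\mathcal N_p$. For $v\in V$, the rational section
$$\alpha(v):\ p\longmapsto\psi\Big(v-\frac{v(p)}{\kappa(p)}\,\kappa\Big)$$
of $\A$ is then independent of the choice of $\kappa\in K\setminus0$. Moreover $\kappa\,\alpha(v)$ is a regular section of $\A(1)$, and $\langle\alpha(v),\alpha(v')\rangle=\beta(v,v')$.

If $r=1$, then $K$ has at most one base point, so $\alpha(v)$ is regular. This contradicts $H^0(\A)=0$. If $r\geq2$, choose isotropic $v,v'$ with $\beta(v,v')\neq0$, and independent $\kappa,\kappa'\in K$. By Lemma \ref{closed}, both $\alpha(v)$ and $\alpha(v')$ are proportional to the square of $d(\kappa'/\kappa)$. This contradicts $\beta(v,v')\neq0$.

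So $\beta$ is nondegenerate, and its restriction to each $\mathcal N_p$ has rank exactly $3$. Hence $X$ lies on the quadric dual to $\beta$, which must be $Q$, and $\psi_p$ is an isometry from $\mathcal N_p$ modulo its radical onto $\A_p$. Comparing isotropic lines, we get $\PP(\mathcal S)\cong\PP(\Omega)$ over the smooth locus of $X$. Thus $\Omega=\mathcal S\otimes\epsilon$ for a Weil class $\epsilon$, and taking determinants gives $2\epsilon\equiv0$. Since $\Omega$ is not locally free at any node, $\epsilon$ is not Cartier at any node.
\end{proof}

Since $H^0(X,\Omega)=0$, we get $H^0(\Omega_S)=H^0(Q,\mathcal S)=\CC^4$. So $q(S)=4$, and $\chi(\OO_S)=2$ gives $p_g(S)=5$. Therefore $\pi$ is the canonical map, and
\begin{equation}\label{lagr}
\ker\big(\wedge^2H^0(\Omega_S)\to H^0(K_S)\big)\text{ is spanned by an element of rank }4 .
\end{equation}

\subsection{The tropes}

We stay in the stable case. As $Q$ is smooth, $X$ lies on no quadric of rank $3$, so $h^0(\theta_w)\le1$ for every half-even set $w$. Both codes are closed under taking complements. By Lemma \ref{codes}, even sets therefore have $0,16,20,24$ or $40$ nodes, and half-even sets have $12,20$ or $28$ nodes.

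We call a half-even set $T$ of $12$ nodes a \emph{trope}. It has $h^0(\theta_T)=1$. The square of the section is a linear form, whose hyperplane contains $T$ and determines it.

\begin{lemma}\label{disjoint}
If $w$ is even with $24$ nodes, then $h^1(\epsilon_w)=0$. No two tropes are disjoint.
\end{lemma}

\begin{proof}
By Hodge symmetry on the double cover, $h^1(\epsilon_w)$ is the dimension of the space of reflexive $1$-forms with values in $\epsilon_w$. Suppose that $\eta\ne0$ is such a form, and let $w'$ be the complement of $w$. Wedging with $\eta$ maps $H^0(\Omega_S)=\CC^4$ to $H^0(\epsilon_{w'}(1))=\CC^2$. Two independent forms in the kernel have zero wedge product, against \eqref{lagr}.

It follows that $h^0(\epsilon_w(1))=0$. Two disjoint tropes with union $w$ would give a section of $\epsilon_w(1)$.
\end{proof}

\begin{proposition}\label{count}
There are $135$ even sets of $16$ nodes. Each of them is the sum of exactly four pairs of tropes.
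\end{proposition}

\begin{proof}
Let $\mathcal D\subset\mathcal C$ be a subcode of dimension $n$ containing the set of all nodes. Let $B$ be the number of pairs of nodes not separated by $\mathcal D$, and $N$ the number of $w\in\mathcal D$ with $|w|$ divisible by $8$. Orthogonality of characters gives
$$3200+64(N-2)=\sum_{w\in\mathcal D}(40-2|w|)^2=2^n(40+2B),$$
hence
$$G:=\sum_{w\in\mathcal D}(-1)^{|w|/4}=2N-2^n=2^{n-4}(4+B)-96 .$$
By Lemma \ref{codes}(c), $|w|/4$ modulo $2$ is a quadratic form, with bilinear form $|w\cap w'|/2$. So either $G=0$, or the quadratic form vanishes on the radical $\mathcal R$ and $G^2=2^n|\mathcal R|$.

For $n=10$ we would have $G=32(5+2B)$, which is impossible. By Lemma \ref{codes}(d), $\dim\mathcal C=9$ and $\dim\overline{\mathcal C}=10$. For $\mathcal D=\mathcal C$ we get $G=32(1+B)$ and $|\mathcal R|=2(1+B)^2$.

Suppose $B>0$. Then $\mathcal R$ contains a set $r$ of $16$ nodes. The number $|w\cap r|$ is divisible by $4$ for even $w$, and by Lemma \ref{codes}(b) also for half-even $w$. So the restriction of $\overline{\mathcal C}$ to $r$ is self-orthogonal, of dimension at most $8$, and its kernel has dimension at least $2$. The complement of $r$ is then the disjoint union of two tropes, against Lemma \ref{disjoint}.

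Thus $B=0$ and $N=272$, which gives $135$ even sets of $16$ nodes.

Let $A$ be the number of tropes and $A_p$ the number of those containing a node $p$. Write $w_p=1$ if $p\in w$, and $w_p=0$ otherwise. As $\mathcal C$ separates the nodes,
$$32(A-2A_p)=\sum_{w\text{ half-even}}(-1)^{w_p}(40-2|w|)=512 .$$
Together with $\sum A_p=12A$, this gives $A=40$ and $A_p=12$.

Let $w$ be even with $16$ nodes and let $T$ be a trope. Then $|T+w|=28-2|T\cap w|$. This number is not $28$, since the complement of $T+w$ would be a trope disjoint from $T$. So $|T\cap w|$ is $4$ or $8$. Since $\sum_T|T\cap w|=192$, the value $8$ occurs for exactly eight tropes. These are the tropes for which $T+w$ is a trope.
\end{proof}

\subsection{The equations}

A \emph{marking} of $X$ is an even set $w$ of $16$ nodes together with a labelling $T_1,T_1',\dots,T_4,T_4'$ of the eight corresponding tropes, such that $T_i+T_i'=w$. There are $135\cdot384=51840$ markings.

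\begin{proposition}\label{marking}
Each marking determines a point $x\in\U$ and an isomorphism $X\cong X(x)$. The number of points $x\in\U$ with $X(x)\cong X$ is $51840/|\Aut X|$.
\end{proposition}

\begin{proof}
\emph{Step 1: $X$ has the form \eqref{normal}.} We start as in \cite[\S3]{Be3}. Let $\alpha,\beta$ be a basis of $H^0(\epsilon_w(1))$, and let $G_0,G_1,G_2$ be quadrics restricting to $\alpha^2,\alpha\beta,\beta^2$. If $G_0G_2-G_1^2$ vanished on $Q$, whose coordinate ring is factorial, then $G_0$ would be a square on $Q$ and $\epsilon_w$ would be trivial. So $X$ is cut on $Q$ by $G_0G_2=G_1^2$. The common zeros of the $G_n$ on $Q$ are singular points of $X$, hence nodes. So they are $16$ transversal intersection points, and they form the set $w$.

Let $t_i,t_i'$ be the linear forms of the tropes. Then $t_it_i'=s_i^2$ with $s_i\in H^0(\epsilon_w(1))$. No two $s_i$ are proportional, since $Q$ has rank $5$. After rescaling we have $\sum s_i^2=0$, so the $s_i$ define a plane $\Sigma$ as in Section \ref{dual}. At a point of $w$, the form $t_it_i'$ vanishes on $Q$ to order one. So exactly one of $t_i,t_i'$ vanishes there.

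The sets $T_i\cap T_i'=T_i\setminus w$ have four nodes each. They are disjoint, because two of the $s_i$ vanish together only on $w$. For $\emptyset\neq I\subset\{1,\dots,4\}$ put $T_I=\sum_{i\in I}T_i$. Then
$$|T_I|+|T_I+w|=16+8|I| .$$
Given the possible cardinalities, the two terms are equal; the case $12+28$ is excluded because every trope meets $w$. So each $T_I$ contains exactly half of $w$.

It follows that the $16$ points of $w$ realize each of the $16$ choices of one vanishing form per pair. Evaluating at these points, we see that the two forms of a pair are independent together with one form from each other pair. So the eight forms embed $\PP^4$ in $\PP^7$ as $\PP(R^\perp)$, with $R$ satisfying \eqref{star}. The quadric $\sum t_it_i'$ contains $X$, and it is nonzero on the line $t_1=t_2=t_3=0$. So it is $Q$, and $X$ is given by \eqref{normal}. The surface $Y$ is the double cover branched over $w$, and it is $48$-nodal.

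\emph{Step 2: $Y^\vee$ consists of eight vertices.} By B\'ezout's theorem, $Y$ has at most $32$ vertices, so it has at least $16$ other nodes. Let $E$ be the set of points of $Y^\vee$ which are not reduced isolated points. By Lemma \ref{duality}, these other nodes are partitioned into the nonempty sets $\Lambda_e\cap Y$, $e\in E$. Being finite, such a set has one element if $e$ is not a vertex, and at most two if $e$ is a vertex.

Hence $E$ is finite. So $Y^\vee$ is finite of length $16$, and $|E|\le8$. Therefore $Y^\vee$ consists of eight vertices, each giving two nodes. They form four pairs $(p,\pm c)$.

\emph{Step 3: there is one pair of each index.} Suppose that two pairs have index $4$. Then $t_1,t_1',\dots,t_3,t_3'$ satisfy two independent relations. By \eqref{star} they have one common zero, which is not on $Q$. The quartic in \eqref{normal} is a cone with this vertex over a quartic surface $K$, and $X\to K$ is a double cover.

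A point of $X$ over a singular point of $K$ on the branch locus has embedding dimension $4$, or a tangent cone of rank at most $2$. So the singular points of $K$ are nodes and lie off the branch locus.

The cone is singular at the $16$ nodes of $w$, at the $12$ nodes of the sets $T_j\cap T_j'$ with $j\le3$, and at the $4$ nodes of $X$ given by the two pairs. So $K$ is a $16$-nodal quartic, that is, a Kummer surface. Its nodes form an even set, whose preimage is an even set of $32$ nodes on $X$. This is impossible.

\emph{Step 4: the triangles.} Let $(p_j,\pm c^j)$ be the pair of index $j$. The $p_j$ are pairwise independent, and so are the $c^j$.

Suppose that three of the $p_j$ are dependent, say $p_1+p_2+p_3=0$, and write $\sum_{j\le3}\kappa_jc^j=0$. Then $q_1(p_2)=q_1(p_3)$, which gives $\kappa_2^2=\kappa_3^2$, and likewise $\kappa_1^2=\kappa_2^2$. So three points of $Y^\vee$ are collinear. As $Y^\vee$ is cut by quadrics, it contains a line, a contradiction.

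We may therefore scale the $p_j$ so that $\sum p_j=0$. Their components satisfy \eqref{triangle} for some nonzero numbers $\mu_j$. The formulas \eqref{qi} hold with $\sum\mu_j$ in place of $4\delta$. If $\sum\mu_j$ were zero, $Y^\vee$ would be cut by three quadrics. So we can normalize $\sum\mu_j=4\delta$. Lemma \ref{param} now gives $x\in\U$, the signs of the $z_i$ being fixed by the determinants of the triangles. We have $X=X(x)$.

\emph{Step 5: the count.} Conversely, suppose $X\cong X(x)$. The cover $Y\to X(x)$ is branched over an even set $w$ of $16$ nodes. The forms $t_i,t_i'$ have only four common zeros on $X(x)$, and $t_it_i'=s_i^2$. So they define two half-even sets with sum $w$ and at most four common nodes, and these must be tropes. This is a marking, and by Step 2 of Proposition \ref{forty} it gives back $x$.

Two markings thus give the same point if and only if they differ by an automorphism. An automorphism preserving a marking multiplies each of the eight forms by a constant and fixes the $16$ points of $w$. So the eight constants are equal, and it is the identity.
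\end{proof}

\section{The moduli space}

\subsection{The parameter map}\label{parameter}

By Propositions \ref{propCMR}, \ref{split} and \ref{marking}, the canonical image of a general smoothing in Theorem \ref{thmSc} is one of the surfaces $X(x)$. By Proposition \ref{forty}, the $X(x)$ form an equisingular family with connected base. So all of them have $2$-divisible nodes, and their double covers $S(x)$ are Schoen surfaces. With Proposition \ref{igusa}, this proves part 1) of Theorem \ref{main}. We obtain a morphism $\U\to\M$.

\begin{proposition}\label{open}
This morphism induces an open immersion $\U/W\to\M$.
\end{proposition}

\begin{proof}
The morphism is invariant under $\mathfrak S_4$ and under $z\mapsto-z$. By Proposition \ref{igusa} it is invariant under the permutations of the $y_i$, first on a dense open set and hence everywhere. The subgroup $\mathfrak S_6\times\ZZ/2$ of $W$ is maximal and does not contain this $\mathfrak S_4$. So the morphism is $W$-invariant. By Proposition \ref{marking} its fibres have at most $|W|$ points. As $W$ acts faithfully on $\U$, the map $\U/W\to\M$ is quasi-finite and generically injective.

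For $S=S(x)$, Proposition \ref{spinor} gives an exact sequence
$$0\to T_S\to H^0(\Omega_S)\otimes\OO_S\to\Omega_S\to0 .$$
So $H^1(T_S)$ is the $(1,1)$-part of the kernel of $\wedge^2H^1(S,\CC)\to H^2(S,\CC)$. Its dimension does not depend on $x$, so it is $4$ by Theorem \ref{thmSc}. Since $\dim\U=4$, the deformation space of every $S(x)$ is smooth of dimension $4$. Hence $\M$ is normal of dimension $4$ along the image, and we conclude by Zariski's main theorem.
\end{proof}

Every $W$-orbit in $\U$ contains a point with $z\neq0$. So every $X(x)$ is isomorphic to some $X_y$, which completes the proof of Theorem \ref{class}.

\subsection{The degenerations}

\begin{proposition}\label{proper}
The image of $\U$ in $\M$ is closed.
\end{proposition}

\begin{proof}
Let $S_0$ be a surface in the closure. It is the central fibre of a smooth family over a disc with $S_t=S(x(t))$ for $t\neq0$, where $x(t)$ is an arc on the quintic. Suppose that $x(0)\notin\U$.

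Some weights vanish at $x(0)$ and some do not. The $45$ triples of weights with sum zero correspond to the tritangent planes of a cubic surface. They form a connected configuration, so one of them contains weights of both kinds. Acting by $W$, we may assume that it is $\{2a_1,2a_2,2a_3\}$.

Let $2C_i,2C_i'$ be the divisors of $t_i,t_i'$ on $S_t$. The four divisors $C_i+C_i'$ belong to a pencil, and their cross-ratios are, up to sign, the ratios of the $a_j$. So two of them have the same limit. We keep the same names for the limits on $S_0$, and we may assume that
\begin{equation}\label{limit}
C_1+C_1'=C_2+C_2' .
\end{equation}
Since $K\equiv2C_1$, the intersection form of $S_0$ is even and $KC_1=8$.

For $t\neq0$, the classes $C_1-C_2$ and $C_1-C_2'$ are pulled back from even sets of $16$ nodes. So they have order $2$, and they have $h^1=0$ by Lemmas \ref{codes}(a) and \ref{disjoint}. By \eqref{lagr}, $S_t$ has no fibration onto a curve of genus $\geq2$. All these properties are topological (see \cite{Ca} for the last one), so they hold for $S_0$.

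Let $D$ and $D'$ be the positive parts of the divisors $C_1-C_2$ and $C_1-C_2'$. By \eqref{limit}, $D+D'\le C_1$. So we may assume that $KD\le4$. Write $\eta=C_1-C_2=D-E$. The divisors $D$ and $E$ are nonzero, numerically equivalent and without common components, so $D^2\geq0$. The Hodge index theorem gives $D^2\le1$, hence $D^2=0$. So $2D\equiv2E$ defines a fibration $f:S_0\to B$ with $g(B)\le1$. Moreover $D\geq F_0$, where $mF_0$ is a fibre of multiplicity $m\geq1$.

The image of $F_0$ generates the identity component of the kernel of $\mathrm{Alb}(S_0)\to\mathrm{Jac}(B)$. Therefore
$$4=q(S_0)\le g(B)+p_a(F_0)=g(B)+1+KF_0/2\le4 .$$
Thus $g(B)=1$, $p_a(F_0)=3$ and $D=F_0$.

As $\eta$ is trivial on a general fibre, its double cover is induced by a double cover of $B$. The latter is \'etale, because $h^1(\eta)=0$. So $\eta$ comes from $B$, and $\OO_{F_0}(F_0)=\eta|_{F_0}$ is trivial. Hence $m=1$, and $q(S_0)$ is the sum of the genera of the base and of the fibre. By \cite{Be2}, this forces $S_0$ to be birational to the product of $B$ and a fibre. That is impossible for a surface of general type.
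\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
As $\M$ is connected, Propositions \ref{open} and \ref{proper} give $\M\cong\U/W$. This proves 2) and the isomorphism criterion. It remains to compute the quotient.

The ring of $W$-invariants is a polynomial ring on generators $J_2$, $J_5=J$, $J_6$, $J_8$, $J_9$, $J_{12}$ of the indicated degrees. On the hyperplane $a_1=0$ we have $J=2a_2(z_1^2-z_4^2)(z_3^2-z_2^2)$. It follows that the complement of $\U$ in the quintic is the union of the $45$ conjugates of the $3$-plane $a_1=a_2=a_3=0$. An element of $W$ acts by $-1$ on the corresponding vector space, so $J_9$ vanishes there. Since $\{J_5=J_9=0\}$ has degree $45$, we get $\U=\{J_5=0,\ J_9\neq0\}$. Hence
$$\U/W=\{J_9\neq0\}\subset\PP(2,6,8,9,12),$$
which is the stated quotient of $\CC^4$. It is an affine toric variety, so it is rational.
\end{proof}

\subsection{The surface with $1152$ automorphisms}

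\begin{proposition}
The order of $\Aut S(x)$ is twice the order of the stabilizer of $x$ in $W$. It is at most $1152$, and this value is attained by exactly one Schoen surface.
\end{proposition}

\begin{proof}
The first assertion follows from Propositions \ref{marking} and \ref{open}, since $\Aut S(x)$ is an extension of $\Aut X(x)$ by the covering involution.

Let $G$ be the stabilizer of $x$, and $G_0$ the parabolic subgroup fixing a vector over $x$. As $J_9(x)\neq0$, the group $G/G_0$ is cyclic of order dividing $9$. It acts faithfully on the fixed space of $G_0$, which is defined over $\mathbb Q$. So its order is $1$ if $G_0$ has rank $5$, and at most $3$ if $G_0\neq1$.

The fixed points of the parabolic subgroups of types $D_5$ and $A_5$ are not in $\U$: at the first $J\neq0$, and at the second some weights vanish. The other parabolic subgroups of rank $5$ have order at most $240$. Those of smaller rank have order at most $192$, with equality only for type $D_4$. So $|G|\le576$, and in case of equality we may assume that $z_1=\dots=z_4=0$. Then $J=0$ forces $a_1,a_2,a_3$ to be proportional to the three cube roots of unity. This point is unique up to $W$, and it is fixed by $W(D_4)$ and by the cyclic permutations of the $a_j$.
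\end{proof}

\begin{thebibliography}{CMR}

\bibitem[Be1]{Be1} A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ ($\mu(5)=31$)}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem[Be2]{Be2} A.~Beauville, \emph{L'in\'egalit\'e $p_g\geq2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O.~Debarre, Bull. Soc. Math. France 110 (1982), 343--346.

\bibitem[Be3]{Be3} A.~Beauville, \emph{A tale of two surfaces}, arXiv:1303.1910.

\bibitem[BTV]{BTV} N.~Bruin, J.~Thomas and A.~V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasi-hyperbolicity}, arXiv:1912.08908.

\bibitem[Ca]{Ca} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. 104 (1991), 263--289.

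\bibitem[CC]{CC} F.~Catanese and G.~Ceresa, \emph{Constructing sextic surfaces with a given number $d$ of nodes}, J. Pure Appl. Algebra 23 (1982), 1--12.

\bibitem[CMR]{CMR} C.~Ciliberto, M.~Mendes Lopes and X.~Roulleau, \emph{On Schoen surfaces}, Comment. Math. Helv. 90 (2015), 59--74.

\bibitem[Gu]{Gu} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016), 508--542.

\bibitem[HU]{HU} C.~Huneke and B.~Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. 2 (1993), 487--505.

\bibitem[Hu]{Hu} B.~Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture Notes in Math. 1637, Springer, 1996.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, 2010.

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

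\bibitem[Ot]{Ot} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988), 301--316.

\bibitem[RRS]{RRS} C.~Rito, X.~Roulleau and A.~Sarti, \emph{Explicit Schoen surfaces}, Algebr. Geom. 6 (2019), 410--426.

\bibitem[Sc]{Sc} C.~Schoen, \emph{A family of surfaces constructed from genus $2$ curves}, Internat. J. Math. 18 (2007), 585--612.

\end{thebibliography}

\end{document}
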